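\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem*{prob}{Problem}
\newtheorem*{Structure}{Structure of the Paper}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}_2(\R)}}
\newcommand{\LL}{\mathcal L}
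\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hearing Thurston Geometries among All Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 58J53, 53C20}
\keywords{Laplace spectrum, heat invariants, wave trace, geometric structures, three-manifolds}

\begin{abstract}
Berger proved that the Laplace spectrum detects constant curvature in dimension three. Lin, Schmidt and Sutton asked whether it detects the other three-dimensional geometries, and obtained positive answers within the class of locally homogeneous manifolds. We obtain positive answers, for all five Thurston geometries of non-constant curvature, with no assumption on the competing manifold. Specifically, if a geometric three-manifold is sufficiently collapsed along its circle or torus fibers, and has only finitely many exceptional fibers, then every closed Riemannian manifold isospectral to it is locally isometric to it. It follows that every closed orientable geometric three-manifold carries a geometric structure that is determined up to local isometry by its spectrum. We also deduce that $\mathbb S^2\times S^1$, Berger spheres and Heisenberg manifolds with short fibers are determined up to isometry by their spectra.
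\end{abstract}

\maketitle

\section{\bf Introduction}

The \emph{spectrum} of a closed Riemannian manifold is the list of eigenvalues, with multiplicity, of its Laplacian on functions. A property is \emph{audible} when it can be read from this list. Most positive results on audibility compare a manifold only with the other members of a restricted class. Far fewer compare it with every closed Riemannian manifold.

The basic result of the second kind is due to Berger: in dimensions two and three, a manifold isospectral to a space of constant curvature has the same constant curvature \cite{Berger}. Tanno extended this to dimensions four and five \cite{Tanno}. One cannot expect much more in general. Isospectral manifolds of dimension at least four need not be locally isometric \cite{Gordon,Schueth}, and in high dimensions a homogeneous manifold can be isospectral to one that is not locally homogeneous \cite{Szabo}. In dimension three, where geometrization gives locally homogeneous metrics a special role, Lin, Schmidt and Sutton raised the following question \cite{LSS}.

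\begin{prob}
Suppose a closed Riemannian manifold is isospectral to a locally homogeneous three-manifold, for instance one modeled on a Thurston geometry. Must the two be locally isometric?
\end{prob}

They gave a positive answer for six of the eight Thurston geometries, under the assumption that \emph{both} manifolds are locally homogeneous. The related results in \cite{GW,Lauret,LSS2} also assume this. Without it, to our knowledge, an answer has been available only in Berger's case of constant curvature. In this article we remove the assumption for collapsed structures modeled on each of the five remaining geometries.

\subsection{Geometric structures}
All manifolds are smooth and connected. The Thurston geometries of non-constant curvature are $\mathbb S^2\times\R$, $\mathbb H^2\times\R$, $\Nil$, $\SLt$ and $\Sol$ \cite{Scott}. A \emph{geometric structure} will always mean a metric modeled on a Thurston geometry; these are the maximal structures of \cite{LSS}. For $\Sol$ they are the metrics locally isometric to
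\begin{equation}\label{eq:sol}
dt^2+e^{2at}dx^2+e^{-2at}dy^2,\qquad a>0,
\end{equation}
and we call them \emph{$\Sol$-structures}. The other four geometries can be treated together.

\begin{dfn}
A metric on a closed three-manifold is a \emph{fibered structure} of type $(\kappa,\tau,\ell)$ if it has a unit Killing field $\xi$, defined up to sign, such that
\begin{enumerate}
\item the orbits of $\xi$, called \emph{fibers}, are closed, and all but finitely many \emph{exceptional} fibers have length $\ell$;
\item the orbit space, called the \emph{base}, has constant curvature $\kappa$;
\item $|\nabla\xi|^2=2\tau^2$ for a constant $\tau\ge0$.
\end{enumerate}
\end{dfn}

The base is a two-orbifold whose only singularities are cone points. Locally the metric is $g_\kappa+(dz+\alpha)^2$, where $g_\kappa$ has curvature $\kappa$ and $d\alpha$ is $2\tau$ times its area form. Thus $(\kappa,\tau)$ determines the local geometry. For $\tau=0$ one obtains $\mathbb S^2\times\R$, $\mathbb E^3$ or $\mathbb H^2\times\R$, and for $\tau>0$ a Berger sphere, $\Nil$ or $\SLt$, according to the sign of $\kappa$. Vertical planes have curvature $\tau^2$ and horizontal planes have curvature $\kappa-3\tau^2$.

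On a closed orientable manifold, every geometric structure modeled on $\mathbb H^2\times\R$, $\Nil$ or $\SLt$ is fibered. The two closed orientable manifolds modeled on $\mathbb S^2\times\R$ also admit fibered structures with this geometry \cite[\S4]{Scott}.

\subsection{On the audibility of collapsed geometric structures}
Our main result is the following.

\begin{thm}\label{thm:main}
For every $D\ge1$ there is a $\delta>0$ with the following property. Let $(M,g)$ be a closed three-manifold with
\[
|\sec|\le1,\qquad \diam(M,g)\le D,\qquad \vol(M,g)<\delta.
\]
Suppose that $g$ is either
\begin{enumerate}
\item a fibered structure whose base has area at least $1/D$, or
\item a $\Sol$-structure.
\end{enumerate}
Then every closed Riemannian manifold $(N,h)$ isospectral to $(M,g)$ is locally isometric to $(M,g)$.
\end{thm}

Nothing is assumed about the topology, curvature or symmetry of $(N,h)$. The bound $|\sec|\le1$ gives $|\kappa|\le4$, and closed two-orbifolds of curvature $-1$ have area bounded below. So the area condition is automatic for large $D$ when $\kappa<0$.

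\begin{cor}
Under fixed bounds on curvature and diameter, every closed orientable manifold of sufficiently small volume modeled on the Thurston geometry $\mathbb H^2\times\R$, $\SLt$ or $\Sol$ is determined up to local isometry by its spectrum among all closed Riemannian manifolds.
\end{cor}

Fibered structures and $\Sol$-structures can always be collapsed by shrinking their fibers. Together with Berger's theorem, this gives a statement covering all eight geometries.

\begin{cor}\label{cor:every}
Every closed orientable three-manifold that admits a geometric structure admits one that is determined up to local isometry by its spectrum among all closed Riemannian manifolds.
\end{cor}

Isospectral hyperbolic surfaces, multiplied by a short circle, show that ``locally isometric'' cannot be replaced by ``isometric'' in Theorem~\ref{thm:main}. It can be replaced when the base is a sphere or a torus.

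\begin{cor}\label{cor:unique}
The constant $\delta$ can be chosen so that $(N,h)$ is isometric to $(M,g)$ whenever, in case (1), there are no exceptional fibers and either the base is a sphere, or the base is a torus and $\tau>0$. In particular, each of the following is determined up to isometry by its spectrum among all closed Riemannian manifolds:
\begin{enumerate}
\item the product of $\mathbb S^2$ with a sufficiently short circle;
\item a Berger sphere with sufficiently short Hopf fibers over a given base;
\item a Heisenberg three-manifold with sufficiently short fibers over a given flat torus.
\end{enumerate}
\end{cor}

\subsection{How can one hear a Killing field?}
We rescale so that the fibers of $M$ have unit size. The first step is to show that $N$ is then almost flat and not collapsed. This step is not new. It follows the recent proof by Li, Wu and Zhou \cite{LWZ} that isospectral sets of three-manifolds are compact, which builds on \cite{Anderson,BPP}. We reprove the part we need.

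The main task is to pass from approximate information to exact symmetry. In the fibered case we use the atoms of the wave trace. The atom at the length of the fiber is an integral over the points of $N$ lying on closed geodesics of that length. We bound a combination of two such atoms by the volume of $N$, with equality only if these geodesics fill $N$ and are the orbits of a Killing field. The clean intersection hypothesis of \cite{DG} is not needed. The underlying inequality for Jacobi tensors is in the spirit of Berger--Kazdan \cite[Appendices D and E]{Besse} and Croke--Kleiner \cite{CK}.

In the $\Sol$ case we foliate $N$ by surfaces of constant mean curvature, as Hamilton does for necks \cite{Hamilton97}. The first three heat invariants then express the deviation of the Ricci tensor from that of $\Sol$ in terms of the curvature of the leaves, and an estimate on each leaf forces the deviation to vanish.

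We do not settle the Problem in full. Our arguments say nothing about structures that are not collapsed, or about the remaining left-invariant metrics considered in \cite{LSS}.

\begin{Structure}
In Section~\ref{sec:tools} we review the heat invariants and the wave trace, and we control manifolds isospectral to collapsed structures. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, first for fibered structures and then for $\Sol$-structures, and we deduce Corollary~\ref{cor:every}. Corollary~\ref{cor:unique} is proved in Section~\ref{sec:unique}.
\end{Structure}

\section{\bf Heat Invariants, Geodesic Loops and Collapse}\label{sec:tools}

The spectrum determines the dimension, so we only consider closed three-manifolds. We write $R$ for the curvature tensor, $\conj$ for the conjugate radius and $\ell_0$ for the length of the shortest geodesic loop. The injectivity radius is $\min(\conj,\ell_0/2)$.

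\subsection{The heat invariants}
The coefficients in the expansion $\operatorname{Tr}e^{-t\Delta}\sim(4\pi t)^{-3/2}\sum a_jt^j$ are spectral invariants. In dimension three,
\begin{equation}\label{eq:heat}
a_0=\vol,\qquad a_1=\frac16\int\Scal,\qquad a_2=\frac1{120}\int\big(2|\Ric|^2+\Scal^2\big).
\end{equation}
For $k\ge1$, Branson, Gilkey and {\O}rsted \cite{BGO} show that
\[
(-1)^ka_{k+2}=\int\big(c_k|\nabla^k\Ric|^2+c_k'|\nabla^k\Scal|^2+Q_k\big),\qquad c_k,c_k'>0.
\]
Here $Q_k$ is a universal combination of contractions of $\nabla^{j_1}R\otimes\dots\otimes\nabla^{j_q}R$ with $q\ge3$ and $\sum_s(j_s+2)=2k+4$.

\begin{lem}\label{lem:heat}
There are universal constants $C_k$ such that, whenever $|R|\le1$,
\[
\int|\nabla^kR|^2\le C_k\big(|a_2|+\dots+|a_{k+2}|\big).
\]
\end{lem}

\begin{proof}
The Ricci tensor determines $R$ linearly, so the case $k=0$ follows from \eqref{eq:heat}. A term of $Q_k$ contains $2m$ derivatives in total, with $m<k$. After integrating by parts we may assume that each $j_s\le m$. For $1\le j\le m$ we have the interpolation inequality
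\[
\int|\nabla^jR|^{2m/j}\le C\sup|R|^{2m/j-2}\int|\nabla^mR|^2
\]
with a universal constant \cite[Cor.~12.6]{Hamilton82}. By H\"older's inequality, the integral of the term is at most $C\int|\nabla^mR|^2$ in absolute value. The lemma follows by induction.
\end{proof}

\subsection{The loop measure}
Let $(N,h)$ be a closed three-manifold, let $\pi:TN\to N$ be the projection and fix $T<\conj(N)$. For $|v|\le T$, let $\Theta(v)>0$ be the Jacobian of $\exp_{\pi(v)}$ at $v$. By the implicit function theorem,
\[
\LL=\{v\in TN:\ 0<|v|<T,\ \exp(v)=\pi(v)\}
\]
is a manifold and $\pi:\LL\to N$ is a local diffeomorphism. We give $\LL$ the metric $\pi^*h$.

\begin{dfn}
The \emph{loop measure} of $N$ is the measure on $(0,T)$ given by
\[
\mu_N(I)=\int_{\{v\in\LL:\ |v|\in I\}}\Theta(v)^{-1/2}.
\]
\end{dfn}

Apply Hadamard's construction (see \cite[Ch.~4]{Friedlander} or \cite[\S17.4]{Hormander}) to the metric $\exp_x^*h$ and push the result forward to $N$, as in \cite[\S3]{LWZ}. For $0<t<T$, the kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ at $(x,y)$ is then
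\[
\sum_{\exp_xv=y,\ |v|<T}\left(\Theta(v)^{-1/2}\,\frac{\delta(t-|v|)}{4\pi|v|}+W(t,v)\,\mathbf 1_{\{|v|\le t\}}\right),
\]
where $W$ is smooth on $\{|v|\le t\le T\}$. Integrating against a test function of $t$ and taking the trace gives an identity of distributions on $(0,T)$:
\begin{equation}\label{eq:trace}
\begin{split}
w_N(t)&:=4\pi t\sum_j\frac{\sin(t\sqrt{\lambda_j})}{\sqrt{\lambda_j}}\\
&\phantom{:}=\mu_N+4\pi t\int_NW(t,0_x)\,dx+4\pi t\int_{\{v\in\LL:\ |v|\le t\}}W(t,v).
\end{split}
\end{equation}
The distribution $w_N$ depends only on the spectrum.

\begin{lem}[{\cite[Thm.~4.1]{LWZ}}]\label{lem:first}
The distribution $w_N$ is smooth on $(0,\min(\ell_0,\conj))$. If $\ell_0<\conj$, it is not smooth near $\ell_0$.
\end{lem}

\begin{proof}
The middle term of \eqref{eq:trace} is smooth and the other two vanish for $t<\ell_0$. Suppose $\ell_0<T<\conj$, and put $m(u)=\mu_N((0,\ell_0+u])$. The smooth function $|v|$ attains its minimum $\ell_0$ on $\LL$, so $m(u)\ge cu^{3/2}$ for small $u>0$. The last term of \eqref{eq:trace} is $O(m(u))$ at $t=\ell_0+u$. If $w_N$ were smooth near $\ell_0$, the sum of this term and $\mu_N$ would be a smooth function vanishing for $t<\ell_0$. Integration would give $m(u)\le Cu^2+Cu\,m(u)$, a contradiction.
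\end{proof}

We also need to know that $W$ is at most linear in the curvature.

\begin{lem}\label{lem:tail}
There are universal constants $k$, $c$ and $C$ such that if $|\nabla^jR|\le c$ for $j\le k$, then for $v\in T_xN$ and $|v|\le t\le3$,
\[
|W(t,v)|\le C\mathcal R(x),\qquad\text{where }\ \mathcal R(x)=\sup_{B(x,4)}\sum_{j\le k}|\nabla^jR|.
\]
\end{lem}

\begin{proof}
Fix a large $n$. The function $W$ is a combination of the Hadamard terms $u_j(v)(t^2-|v|^2)^{j-1}$, $1\le j\le n$, plus a remainder. Here $u_0=\Theta^{-1/2}$, and $u_{j+1}/u_0$ is a weighted integral of $\Delta u_j/u_0$ along rays. The remainder solves the wave equation of $\exp_x^*h$ with zero Cauchy data, and its source is a multiple of $(\Delta u_n)(t^2-|v|^2)_+^{n-1}$.

By the Jacobi equation, $\exp_x^*h$ differs from the Euclidean metric by $O(\mathcal R(x))$ in $C^k$ on the ball of radius $4$. For $k$ large, it follows that $u_0-1$, the functions $u_1,\dots,u_n$ and the source are $O(\mathcal R(x))$ in $C^2$. The energy estimate and the Sobolev inequality give the same bound for the supremum of the remainder.
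\end{proof}

\subsection{Manifolds isospectral to collapsed structures}\label{sec:setup}
Fix $D$. Let $(M_i,g_i)$ be a sequence of manifolds as in Theorem~\ref{thm:main}, all of type (1) or all of type (2), whose volumes tend to zero. Let $(N_i,h_i)$ be isospectral to $(M_i,g_i)$. We must show that they are locally isometric for large $i$.

From now on we drop the index, and all assertions are made for large $i$. Positive constants $c$ and $C$ do not depend on $i$, and $o(1)$ denotes a quantity tending uniformly to zero. We take $T=3$ in the definition of $\LL$.

\begin{lem}\label{lem:model}
There are numbers $\eps\to0$ such that the following hold after both metrics are multiplied by $\eps^{-2}$. Here $V$ is the common volume after rescaling.
\begin{enumerate}
\item On $M$ we have $|\nabla^jR|\le C_j\eps^{j+2}$ and $\ell_0(M)\ge c$. Also $V\to\infty$ and $\eps^2V\le C$.
\item In the fibered case, $\ell=1$ and $\tau\le\eps$. A geodesic loop in $M$ of length less than $3$ either follows a fiber for time $1$ or $2$, or is based within distance $C$ of an exceptional fiber and has holonomy at distance at least $c$ from the identity. There are at most $C$ exceptional fibers.
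\item In the $\Sol$ case, $V\le C/\eps$ and $\lambda_1\le C\eps^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Before rescaling, the parameters $\kappa$, $\tau$ and $a$ are bounded, and hence so is each $\nabla^jR$. This gives the curvature bounds.

In the fibered case put $\eps=\ell$. The area of the base lies in $[1/D,C]$, so $\eps\to0$ and $V$ is comparable to $\eps^{-2}$. Write the unscaled base as $\Gamma\backslash\Sigma_\kappa$, with $\Sigma_\kappa$ simply connected. Comparing areas, we find an integer $n=n(D)$ such that each $p\in\Sigma_\kappa$ is moved a distance at most $2D$ by at most $n$ elements of $\Gamma$. In particular, there are at most $n$ cone points.

Suppose $\gamma\ne1$ moves $p$ by less than $1/n$. Then two of $1,\gamma,\dots,\gamma^n$ coincide, so $\gamma$ has order at most $n$. It is not a reflection, since the base has only cone points. It is not a rotatory reflection of the sphere, since that would move every point by at least $\pi/n$. So $\gamma$ is a rotation with a center within distance $C\,d(p,\gamma p)$ of $p$.

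Now $M$ is the quotient by $\Gamma$ of a circle bundle over $\Sigma_\kappa$, and after rescaling this bundle converges to the flat manifold $\R^2\times(\R/\Z)$. A loop of length less than $3$ lifts to a geodesic from some $\tilde x$ to $\gamma\tilde x$. If $\gamma=1$, this geodesic is vertical. Otherwise $\gamma$ is a rotation of order at most $n$, with center at bounded distance, and it generates a group acting freely on the fiber over that center. Hence $\gamma$ is close to a screw motion whose angle and translation length are bounded away from zero. This proves (1) and (2).

In the $\Sol$ case, $M$ has a cover $M'$ of degree at most $8$ that is the quotient of $\Sol$ by a lattice \cite[\S4]{Scott}. It is a torus bundle over a circle of length $L\le C$, and its monodromy is an integer matrix with eigenvalues $e^{\pm aL}$. The trace is at least $3$ and $a\le1$, so $L\ge c$. Let $\eps^2$ be the common area of the tori. Then $\eps\to0$ and $V$ is comparable to $1/\eps$.

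A shortest vector $u$ in the lattice of one of the tori is independent of its image under the monodromy, which has length at most $e^{aL}|u|$. Hence $\eps^2\le e^{aL}|u|^2$. So $\ell_0(M')\ge c$ after rescaling, and $\ell_0(M)\ge c$ because $\pi_1(M)$ is torsion-free. Finally, $\pi_1(M)$ acts on the $t$-axis of \eqref{eq:sol} as a discrete group whose shortest translation has length $L'\ge L/8$. For a suitable $t_0$, the eigenfunction $\cos(2\pi(t-t_0)/L')$ descends to $M$. This bounds $\lambda_1$.
\end{proof}

We use the rescaled metrics until Section~\ref{sec:proof}.

\begin{prop}\label{prop:N}
The manifolds $N$ have the following properties.
\begin{enumerate}
\item $\ell_0(N)\ge\min(\ell_0(M),3)$, and for each $j$ we have $\sup|\nabla^jR|\to0$ and $\int_N|\nabla^jR|^2\le C_j\eps^4V$.
\item For any choice of base points, a subsequence converges smoothly to a complete non-compact flat three-manifold of infinite volume.
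\item On $(0,3)$, the measure $\mu_N-\mu_M$ is absolutely continuous, with density bounded by $C$. In particular, $\mu_N$ and $\mu_M$ have exactly the same atoms.
\end{enumerate}
\end{prop}

\begin{proof}
Since $w_N=w_M$, Lemma~\ref{lem:first} gives $\ell_0(N)\ge\min(\conj(N),\ell_0(M),3)$. Put $\Lambda=\max(1,\sup_N|R|)$. The metric $\Lambda h$ has $|R|\le1$, so its conjugate radius is at least $\pi$ and its injectivity radius is at least $c$. For $j\ge2$,
\[
|a_j(N,\Lambda h)|=\Lambda^{3/2-j}|a_j(M,g)|\le C_j\eps^4V\longrightarrow0.
\]
By Lemma~\ref{lem:heat}, $\int|\nabla^jR|^2\le C_j\eps^4V$ for the metric $\Lambda h$. Its bounds on curvature and injectivity radius give uniform local Sobolev inequalities, so $\sup|\nabla^jR|\to0$ for this metric. This forces $\Lambda=1$ and proves (1). Statement (2) follows from the Cheeger--Gromov compactness theorem, since $V\to\infty$.

By (1), distinct points of $\exp_x^{-1}(x)$ of norm less than $3$ are at least $c$ apart. So the fibers of $\LL\to N$ have bounded cardinality. By Lemma~\ref{lem:tail} and the local Sobolev inequality, the last two terms of \eqref{eq:trace} are bounded by
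\[
C\int_N\mathcal R\le CV^{1/2}\Big(\int_N\mathcal R^2\Big)^{1/2}\le C\eps^2V\le C.
\]
The same holds for $M$, and (3) follows.
\end{proof}

\section{\bf Can You Hear a Thurston Geometry?}\label{sec:main}

We keep the notation of Section~\ref{sec:setup} and treat the two cases in turn.

\subsection{On the audibility of fibered structures}
Suppose $M$ is fibered. We begin by locating the loops that contribute to an atom. For $v\in\LL$, let $\gamma_v$ be the unit speed geodesic with initial direction $\xi(v)=v/|v|$. Since $\pi$ is a local isometry, we may regard $\xi$ as a smooth unit vector field on $\LL$.

For $m=1,2$, let $Z_m$ be the set of $v\in\LL$ with $|v|=m$ such that $\gamma_v$ is $m$-periodic and carries a two-dimensional space of $m$-periodic normal Jacobi fields. There are no conjugate points up to distance $3$, so these fields are determined by their values at any one point. The set $Z_m$ is compact, and it is invariant under the geodesic flow and under $v\mapsto-v$. The next lemma applies to both $N$ and $M$.

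\begin{lem}\label{lem:Z}
\begin{enumerate}
\item Almost every $v\in\LL$ with $|v|=m$ belongs to $Z_m$.
\item If $v\in Z_m$, then the holonomy of the loop is $I+o(1)$, and its periodic normal Jacobi fields satisfy $|Y'|=o(1)|Y|$.
\item At $v\in Z_1$ we have $\nabla_\xi\xi=0$, and $\nabla_{Y(0)}\xi=Y'(0)$ for each periodic normal Jacobi field $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of a smooth map vanishes almost everywhere on each of its level sets. Apply this to the function $|v|$ and then to its gradient, which is $\gamma_v'(|v|)-\gamma_v'(0)$. At almost every $v$ with $|v|=m$, both the gradient and its derivative vanish. The first condition says that $\gamma_v$ is periodic. Moving the base point in a normal direction $w$ varies the loop by the Jacobi field $Y$ with $Y(0)=Y(m)=w$, and $\nabla_w\xi=Y'(0)$. The second condition says that $Y'(m)=Y'(0)$. This proves (1). It also proves (3), since the orbit of $v\in Z_1$ under the geodesic flow is an integral curve of $\xi$.

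Let $P$ be the holonomy and let $|Y(0)|=1$. Since $R=o(1)$, periodicity gives
\[
(P^{-1}-I)Y(0)=mY'(0)+o(1),\qquad (P^{-1}-I)Y'(0)=o(1).
\]
Thus $(P^{-1}-I)^2=o(1)$. As $P$ is orthogonal, $P=I+o(1)$, and then $Y'(0)=o(1)$.
\end{proof}

Write $Z=Z_1$.

\begin{lem}\label{lem:one}
Over each point of $N$, the set $Z$ contains at most one pair $\pm v$. Hence $\vol(Z)\le2V$.
\end{lem}

\begin{proof}
Suppose that, along a subsequence, there are $v,v'\in Z$ over a point $x$ with $v'\ne\pm v$. Then $|v\pm v'|\ge c$. Pass to a flat limit $X=\Gamma\backslash\R^3$ based at $x$. By Lemma~\ref{lem:Z}(2), the two loops converge to linearly independent unit translations in $\Gamma$. Their sum or their difference has length in $[\sqrt2,2)$, so every point of $X$ carries a geodesic loop of that length.

Over any compact subset of $X$, these loops persist in $N$ by the implicit function theorem. As $X$ has infinite volume, $\mu_N((1,2))\to\infty$. But $\mu_M((1,2))\le C$ by Lemma~\ref{lem:model}(2). This contradicts Proposition~\ref{prop:N}(3).
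\end{proof}

We now compare the weight $\Theta^{-1/2}$ with the volume. Put $\sigma(x)=x/\sin x$.

\begin{lem}\label{lem:key}
There are measurable functions $\theta\ge0$ and $b\ge1$ on $Z$, with $\theta=o(1)$, such that
\[
\int_Z\Theta(mv)^{-1/2}=\int_Z\frac{\sigma(m\theta)}{b}\qquad(m=1,2).
\]
Moreover, $b(v)=1$ if and only if $\nabla\xi$ is skew-symmetric along the orbit of $v$. In that case $|\nabla\xi|^2=2\theta^2$ along the orbit.
\end{lem}

\begin{proof}
Fix $v\in Z$. A basis of periodic normal Jacobi fields defines isomorphisms $J(t):\R^2\to\gamma_v'(t)^\perp$, and we take $J(0)$ to be an isometry. Put
\[
G=J^{T}J,\qquad j=\sqrt{\det G},\qquad \Omega=J^TJ'-J'^TJ=\begin{pmatrix}0&-2\omega\\2\omega&0\end{pmatrix}.
\]
The Wronskian $\Omega$ is constant. By Lemma~\ref{lem:Z}(2), $G=I+o(1)$ and $\omega=o(1)$.

A normal field $Y=Jy$ is a Jacobi field exactly when $Gy'+\Omega y$ is constant. Equivalently, $p=Gy'$ solves $p'=Bp$, where $B=-\Omega G^{-1}$. The matrix $B$ is traceless and $\det B=4\omega^2/j^2$. Let $\Phi(t)\in\operatorname{SL}_2(\R)$ be the fundamental solution. When $y(0)=0$ we have $p(0)=J(0)^TY'(0)$, so $m^2\Theta(mv)$ is the determinant of the map $p(0)\mapsto y(m)$.

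\smallskip
\noindent\emph{Step 1.} We find numbers $\theta$ and $\beta$ such that
\begin{equation}\label{eq:beta}
\Theta(mv)^{-1/2}=\frac{\sigma(m\theta)}{\beta},\qquad \beta\ge\int_0^1\frac{dt}{j},
\end{equation}
with equality if and only if $G/j$ is constant.

If $\omega=0$, then $y(m)=m\big(\int_0^1G^{-1}\big)p(0)$. Take $\theta=0$ and $\beta=\det\big(\int_0^1G^{-1}\big)^{1/2}$. The claim is then Minkowski's determinant inequality.

Suppose $\omega\ne0$. Since $\tr\Phi(t)=2-t^2\det B(0)+O(t^3)$, for small $t>0$ we may write
\[
\Phi=(\cos\alpha)I+(\sin\alpha)Q,\qquad 0<\alpha<\pi,\quad \tr Q=0,\quad\det Q=1.
\]
Taking the trace of $\Phi'=B\Phi$ gives $\alpha'=-\frac12\tr(BQ)$. On traceless matrices this bilinear form is the polarization of the determinant, which has signature $(+,-,-)$. The reverse Cauchy--Schwarz inequality gives $|\alpha'|\ge2|\omega|/j$. Hence $\alpha$ is increasing. It cannot reach $\pi$, as $\Phi=I+o(1)$, so this description of $\Phi$ persists up to $t=1$.

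Put $\theta=\alpha(1)/2$ and $\beta=\theta/|\omega|$. Then $\beta\ge\int_0^1dt/j$. Equality means that $B=\alpha'Q$ throughout. In that case $\Phi'=B\Phi$ gives $Q'=0$, so $G/j$ is constant. The converse is clear. Finally, $\Omega y(m)=(I-\Phi(1)^m)p(0)$. Therefore $m^2\Theta(mv)=\sin^2(m\theta)/\omega^2$, which completes the proof of \eqref{eq:beta}.

\smallskip
\noindent\emph{Step 2.} Put $b=\beta\int_0^1j\,dt$. By \eqref{eq:beta} and the Cauchy--Schwarz inequality, $b\ge1$, with equality exactly when $G$ is constant. By Lemma~\ref{lem:Z}(3), $\nabla\xi=J'J^{-1}$ on normal vectors. So $G$ is constant exactly when $\nabla\xi$ is skew along the orbit. In that case $\theta=|\omega|$ and $|\nabla\xi|^2=2\omega^2$.

\smallskip
\noindent\emph{Step 3.} The definitions of $\theta$ and $b$ make sense for any basis of periodic fields. Replacing $J$ by $JA$ multiplies $j$ by $|\det A|$, divides $\beta$ by $|\det A|$ and conjugates $\Phi(1)$. Shifting the origin of time also conjugates $\Phi(1)$. Hence $\theta$ and $b$ are invariant under the flow of $\xi$ on $Z$.

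Along an orbit, $\dv\xi=j'/j$. So the time-$t$ map of the flow of $\xi$ on $\LL$ has Jacobian $j(t)$ at $v$. For every bounded invariant function $f$ on $Z$, it follows that $\int_Zf=\int_Zf\,j(t)$. Integrating over $t\in[0,1]$ gives $\int_Zf=\int_Zf\,b/\beta$. Now take $f=\sigma(m\theta)/b$.
\end{proof}

\begin{prop}\label{prop:fibered}
The manifold $N$ has a unit Killing field $\xi$, defined up to sign, whose orbits are $1$-periodic and which satisfies $|\nabla\xi|^2=2\tau^2$. Its local orbit spaces have constant curvature $\kappa$. In particular, $N$ is locally isometric to $M$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:model}(2) and \ref{lem:Z}, only the fibers contribute to the atoms of $\mu_M$ at $1$ and $2$. Along a fiber $G$ is constant and $\theta=\tau$. Each fiber has two orientations, so
\[
\mu_M(\{m\})=2V\sigma(m\tau)\qquad(m=1,2).
\]
In $N$, the map $v\mapsto2v$ embeds $Z$ in $Z_2$ and preserves volume. Proposition~\ref{prop:N}(3) and Lemma~\ref{lem:key} therefore give
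\begin{equation}\label{eq:atoms}
2V\sigma(\tau)=\int_Z\frac{\sigma(\theta)}b,\qquad 2V\sigma(2\tau)\ge\int_Z\frac{\sigma(2\theta)}b.
\end{equation}

We have $\sigma(\sqrt u)=1+u/6+7u^2/360+\cdots$. Choose $k$ so that
\[
F(u)=k\,\sigma(\sqrt u)-\sigma(2\sqrt u)
\]
has a critical point at $u=\tau^2$. Since $\tau\to0$, we have $k\to4$ and $F(\tau^2)\to3$. The coefficient of $u^2$ in $F$ tends to $-7/30$, so $F$ is strictly concave on a fixed interval about $0$. Hence $F(\theta^2)\le F(\tau^2)$ on $Z$, with equality only where $\theta=\tau$. By \eqref{eq:atoms} and Lemma~\ref{lem:one},
\[
2VF(\tau^2)\le\int_Z\frac{F(\theta^2)}b\le F(\tau^2)\vol(Z)\le2VF(\tau^2).
\]
Thus $\vol(Z)=2V$, and $b=1$ and $\theta=\tau$ almost everywhere on $Z$.

The compact set $\pi(Z)$ has full measure, so it is all of $N$. If $v\in Z$ and $x_n\to\pi(v)$, the points of $Z$ over $x_n$ can accumulate only at $\pm v$. For large $n$, one of them therefore lies on the sheet of $\LL$ through $v$. Hence $Z$ is open in $\LL$ and is a double cover of $N$. By Lemma~\ref{lem:key} and continuity, $\xi$ is a unit Killing field on $Z$ with $|\nabla\xi|^2=2\tau^2$.

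Let $K$ be the curvature of the local orbit spaces, regarded as a function on $N$. Since $\tau$ is constant, O'Neill's formulas show that the Ricci eigenvalues are $K-2\tau^2$, $K-2\tau^2$ and $2\tau^2$. Thus
\[
\Scal=2K-2\tau^2,\qquad 2|\Ric|^2+\Scal^2=8K^2-24\tau^2K+28\tau^4.
\]
The same formulas hold on $M$ with $K=\kappa$. By \eqref{eq:heat}, $\int_NK=\kappa V$ and $\int_NK^2=\kappa^2V$. Hence $K\equiv\kappa$.
\end{proof}

\subsection{On the audibility of $\Sol$-structures}
Suppose now that $M$ has a $\Sol$-structure. We first show that $N$ looks everywhere like the product of a closed surface and a line. We use the following variant of the volume comparison of Petersen and Wei \cite{PW}.

\begin{lem}\label{lem:area}
Let $p$ be a point of a closed three-manifold. Let $J(t,u)$ be the volume density in polar coordinates at $p$, set equal to zero beyond the cut locus, and put $S(t)=\int_{S^2}J(t,u)\,du$. Then for $0<s<t$,
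\[
\frac{\sqrt{S(t)}}t\le\frac{\sqrt{S(s)}}s+\sqrt t\,\|\Ric\|_{L^2}.
\]
\end{lem}

\begin{proof}
Put $\eta=\|\Ric\|_{L^2}$ and, before the cut locus, $\psi=(J'/J-2/t)_+$. Where $\psi>0$, the Riccati inequality gives $\psi'\le|\Ric|-\psi^2/2-2\psi/t$. Hence
\[
\Big(\frac{\psi^2J}t\Big)'\le\Big(\frac{2|\Ric|\psi}t-\frac{3\psi^2}{t^2}\Big)J\le\frac13|\Ric|^2J,
\]
and so $\int_{S^2}\psi^2J\le t\eta^2/3$. Put $y=\sqrt S/t$. We have $(J/t^2)'\le\psi J/t^2$, and $J$ only jumps downward. By the Cauchy--Schwarz inequality,
\[
y(t)^2\le y(s)^2+\int_s^t\frac{\eta\,y(r)}{\sqrt{3r}}\,dr.
\]
This implies $y(t)\le y(s)+\eta\sqrt{t/3}$.
\end{proof}

The \emph{lapse} of a two-sided closed leaf of a foliation by closed surfaces is the normal speed of the neighboring leaves, normalized to have mean value $1$.

\begin{lem}\label{lem:foliation}
The manifold $N$ has a smooth foliation by closed surfaces of constant mean curvature and zero Euler characteristic, all but finitely many of which are two-sided. The leaves satisfy a uniform Poincar\'e inequality, their second fundamental forms are $o(1)$, and their lapses are $1+o(1)$.
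\end{lem}

\begin{proof}
Let $d=\diam N$. Unit balls have volume at least $c$, so $d\le CV\le C/\eps$. For a lower bound, let $f$ be a first eigenfunction. Bochner's formula and local elliptic estimates give $|df|(x)\le C\|df\|_{L^2(B(x,1))}$. Integrating along minimizing geodesics from a zero of $f$, we obtain $\sup|f|^2\le Cd\,\|df\|_{L^2}^2$. Hence $1\le CVd\lambda_1$, and Lemma~\ref{lem:model}(3) gives $d\ge c/\eps$.

For any $p\in N$ there is an $s\in[d/4,d/3]$ with $S(s)\le12V/d\le C$. By Proposition~\ref{prop:N}(1), $\|\Ric\|_{L^2}^2\le C\eps^3$. Lemma~\ref{lem:area} now gives $S(t)\le C$ for all $t\ge d/3$. Every $x\in N$ is at distance at least $d/2$ from some $p$. Therefore
\[
\vol B(x,r)\le Cr\qquad\text{for all }x\in N\text{ and }r\le d/6.
\]

Each pointed limit $X$ in Proposition~\ref{prop:N}(2) is a flat Euclidean vector bundle over a closed flat manifold \cite[\S3.3]{Wolf}. By the volume bound, its rank is one. So $X$ or a double cover of $X$ is a product $\Sigma\times\R$, where $\Sigma$ is a closed flat surface of area at most $C$ and injectivity radius at least $c$.

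Consider a metric on $\Sigma\times[-2,2]$ that is smoothly close to the product metric. For the product metric, the linearization of the mean curvature of graphs is the Laplacian of $\Sigma$, which is invertible on functions of mean zero. By the implicit function theorem, for each $s\in[-1,1]$ there is a unique function with mean $s$ that is $C^{2,\alpha}$-close to $s$ and whose graph has constant mean curvature. It depends smoothly on $s$, and its $s$-derivative is close to $1$. So these graphs form a foliation.

Every sequence of base points has a convergent subsequence, so for large $i$ this construction applies near every point of $N$. In any limit, the leaves obtained from two overlapping charts converge to the same slices. By uniqueness, the local foliations agree on overlaps and descend from the double covers. The one-sided leaves are isolated. The remaining assertions follow from the convergence of the leaves to slices.
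\end{proof}

Let $\nu$ be the unit normal of the foliation, defined up to sign. Let $A$, $H$, $K$ and $\varphi$ be the second fundamental form, its trace, the Gauss curvature and the lapse of the leaves. Let $\bar s=-2a^2$ be the scalar curvature of $M$, whose Ricci eigenvalues are $\bar s,0,0$. On $N$, define
\[
E=\Ric-\bar s\,\nu^\flat\otimes\nu^\flat.
\]

\begin{lem}\label{lem:identity}
We have $\int_N\big(2|E|^2+(\tr E)^2\big)=8\bar s\int_NK$.
\end{lem}

\begin{proof}
By \eqref{eq:heat}, $\int_N\Scal=\bar sV$ and $\int_N(2|\Ric|^2+\Scal^2)=3\bar s^2V$. Expanding the left side gives $4\bar s\int_N(\Scal-\Ric(\nu,\nu))$. The Gauss equation reads
\begin{equation}\label{eq:gauss}
2K=\Scal-2\Ric(\nu,\nu)+H^2-|A|^2.
\end{equation}
The vector field $\nabla_\nu\nu-(\dv\nu)\nu$ is globally defined, and its divergence is $\Ric(\nu,\nu)+|A|^2-H^2$. Hence $\int_N2K=\int_N(\Scal-\Ric(\nu,\nu))$.
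\end{proof}

\begin{lem}\label{lem:leaf}
Let $\Sigma$ be a two-sided leaf, let $\|\cdot\|$ be the norm of $L^2(\Sigma)$ and let $A^\circ$ be the traceless part of $A$. Then
\[
\|K\|+\|\nabla A^\circ\|+\|\varphi-1\|\le C\|E\|.
\]
\end{lem}

\begin{proof}
All derivatives are taken on $\Sigma$, and a subscript $0$ means that the mean value has been subtracted. Put $q=|A^\circ|^2$. Since $A=o(1)$, the Poincar\'e inequality gives $\|q_0\|\le o(1)\|\nabla A^\circ\|$. Since $H$ is constant and $\int_\Sigma K=0$, equation \eqref{eq:gauss} gives $\|K\|\le C\|E\|+\|q_0\|$.

By the Codazzi equation, $\dv A^\circ=\pm E(\nu,\cdot)$ on $T\Sigma$. The Weitzenb\"ock formula for traceless symmetric tensors on a surface then gives
\[
\|\nabla A^\circ\|^2=2\|\dv A^\circ\|^2-2\int_\Sigma Kq\le C\|E\|^2+2\|K\|\,\|q_0\|.
\]
Together, these three inequalities give $\|\nabla A^\circ\|+\|q_0\|+\|K\|\le C\|E\|$.

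The neighboring leaves also have constant mean curvature. So $\dv\nabla\varphi+U\varphi$ is constant on $\Sigma$, where $U=|A|^2+\Ric(\nu,\nu)$. Here $U=o(1)$, and $U_0=q_0+E(\nu,\nu)_0$ has norm at most $C\|E\|$. Multiplying by $\varphi_0=\varphi-1$ and integrating gives
\[
c\|\varphi_0\|^2\le\|\nabla\varphi_0\|^2=\int_\Sigma U\varphi_0^2+\int_\Sigma U_0\varphi_0\le o(1)\|\varphi_0\|^2+C\|E\|\,\|\varphi_0\|.
\]
Hence $\|\varphi_0\|\le C\|E\|$.
\end{proof}

\begin{prop}\label{prop:sol}
The manifold $N$ is locally isometric to $M$.
\end{prop}

\begin{proof}
By Gauss--Bonnet and Lemma~\ref{lem:leaf}, each two-sided leaf satisfies
\[
\Big|\int_\Sigma K\varphi\Big|=\Big|\int_\Sigma K(\varphi-1)\Big|\le C\int_\Sigma|E|^2\varphi.
\]
Integrating over the space of leaves gives $|\int_NK|\le C\int_N|E|^2$. By Lemma~\ref{lem:identity}, $\int_N|E|^2\le C|\bar s|\int_N|E|^2$. Since $\bar s\to0$, we conclude that $E=0$.

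Lemma~\ref{lem:leaf} now shows that the leaves are flat and equidistant, and that $A$ is parallel on each leaf. So locally $h=dt^2+g_t$, where the flat metrics $g_t$ all have the same Levi-Civita connection. In affine coordinates, their coefficients depend only on $t$.

As $\Scal=\bar s$ is a non-zero constant, the contracted Bianchi identity gives $\dv(\nu\otimes\nu)=0$. Hence $H=0$. The tangential part of the Ricci tensor is then $\pm\nabla_\nu A$, so the shape operator is independent of $t$. It is traceless, and $|A|^2=-\bar s=2a^2$ by \eqref{eq:gauss}. Its eigenvalues are therefore $\pm a$, and $h$ has the form \eqref{eq:sol}.
\end{proof}

\subsection{The proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem failed for some $D$, there would be a sequence as in Section~\ref{sec:setup} in which no $N_i$ is locally isometric to $M_i$. This contradicts Proposition~\ref{prop:fibered} or Proposition~\ref{prop:sol}.
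\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:every}]
The constant curvature geometries are covered by Berger's theorem. In the other cases, the manifold has a geometric structure that is either fibered or a $\Sol$-structure.

For a fibered structure, multiply lengths along the fibers by $r\in(0,1]$. The result has type $(\kappa,r\tau,r\ell)$, has the same base and is modeled on the same geometry. For a $\Sol$-structure, multiply lengths along the planes $t=\text{const}$ by $r$. This does not change the local isometry class. In both cases, as $r\to0$ the curvature and diameter stay bounded and the volume tends to zero. After a fixed rescaling, Theorem~\ref{thm:main} applies for all small $r$.
\end{proof}

\section{\bf Distinguishing Circle Bundles over the Sphere and the Torus}\label{sec:unique}

The proof in the fibered case recovers the length of the fibers as well as the local geometry. This allows us to identify $N$ globally when the base is simple enough.

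\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Consider a sequence as in Section~\ref{sec:setup} in which $M$ has no exceptional fibers, and return to the original scale. By Lemma~\ref{lem:model}(2) and Proposition~\ref{prop:N}(1), $\ell_0(N)\ge\ell$. So all orbits of the Killing field in Proposition~\ref{prop:fibered} have length exactly $\ell$. Thus $N$ has a fibered structure of type $(\kappa,\tau,\ell)$ over a smooth surface. Since the volumes of $M$ and $N$ agree, their bases have the same area.

If the base of $M$ is a sphere, the base of $N$ has curvature $\kappa$ and area $4\pi/\kappa$, so it is the same sphere. Both manifolds are then principal circle bundles with connection. Over a simply connected base, such a bundle is determined by its curvature form. Hence $M$ and $N$ are isometric.

Suppose the base of $M$ is a torus and $\tau>0$. The base of $N$ is a flat torus or a flat Klein bottle. On either manifold, the eigenvalues below $(2\pi/\ell)^2$ are exactly those of the base. For $M$, the non-zero ones have even multiplicity and are at least $\pi^2/D^2$.

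Suppose the base of $N$ is the quotient of $\R^2$ by $(x,y)\mapsto(x+p,-y)$ and $(x,y)\mapsto(x,y+q)$. Then $(2\pi/p)^2$ is an eigenvalue of $N$, so $p\le2D$. The area $pq$ is at least $1/D$, so $q>\ell$ for large $i$. The eigenvalue $(2\pi/q)^2$ of the Klein bottle has odd multiplicity. Indeed, its non-zero Fourier modes in $x$ occur in conjugate pairs, while its zero mode is spanned by $\cos(2\pi y/q)$. This is a contradiction.

The base of $N$ is therefore a torus. So $M$ and $N$ are both quotients of $\Nil$ by lattices, with left-invariant metrics. Gordon and Wilson proved that isospectral three-manifolds of this form are isometric \cite{GW}.
\end{proof}

\end{document}
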